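\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\poly}{\operatorname{poly}}

\title{Random Priorities Parallelize Greedy Coloring\\ Only When It Uses Few Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Processing tasks in random order is the standard way to expose parallelism in a sequential greedy algorithm. For maximal independent set (MIS) and matching, it makes the dependence length logarithmic on every graph, and it lets relaxed schedulers run with an overhead independent of the input. For greedy coloring, the known bounds grow with the degree, and it has been unclear whether any parallel algorithm can do much better.

We show that the worst-case parallel complexity of random-order greedy coloring is exponential in the number of colors. On every $n$-vertex graph, the first $q$ color classes can be computed in $O(2^q\log^2 n)$ rounds with high probability. Distributed algorithms need $2^{\Omega(q)}$ rounds, and with only $O(\log n)$ colors the problem becomes P-hard under randomized reductions. Thus, unless $\mathsf{P}\subseteq\mathsf{BPNC}$, no algorithm with polylogarithmic time and polynomial work can even sample from the output distribution. Relaxed scheduling escapes this blow-up: a $k$-relaxed scheduler needs only $O(k^4q)$ extra steps in expectation when $q$ colors are used.
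\end{abstract}

\section{Introduction}

Many sequential algorithms make one pass over a set of tasks and decide each task from the decisions made before it. One would like to run them in parallel without changing their output. For a worst-case order this is often hopeless, as greedy maximal independent set (MIS) is already P-complete~\cite{Cook}. Two lines of work avoid the obstacle by choosing the order at random.

The first bounds the \emph{dependence length}. Blelloch, Fineman and Shun~\cite{BFS} showed that greedy MIS and matching finish in $O(\log^2 n)$ parallel rounds on every graph, and Fischer and Noever~\cite{FN} obtained the tight bound $\Theta(\log n)$. Similar results hold for list contraction, the Knuth shuffle and many incremental algorithms~\cite{SGBFG,BGSS}.

The second hands the tasks to a \emph{relaxed scheduler}, which returns them roughly in order, and counts the attempts that fail because a task came up too early. Alistarh, Brown, Kopinsky and Nadiradze~\cite{ABKN} showed that with relaxation factor $k$, greedy MIS wastes only $\poly(k)$ attempts on any graph. For greedy coloring on $n$ vertices and $m$ edges they obtained $O(m/n)\poly(k)$, and they asked which other algorithms behave like MIS.

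Coloring is the natural test for both approaches. The greedy algorithm gives each vertex the smallest color not used by an earlier neighbor. Its first color class is the random greedy MIS. Its second class is the greedy MIS of the remaining vertices under the \emph{same} order, but on those vertices the order is no longer uniform, so the MIS analysis does not apply. The usual bad example, a clique, says little about the problem itself: its dependence length is $n$, yet its coloring is found by sorting.

This leaves a basic question: does a random order make greedy coloring parallel, as it does greedy MIS and matching?

\paragraph{Contribution.}
It does when there are few colors, and in general it does not. We locate the transition.

\begin{itemize}
\item On every graph, the first $q$ color classes take $O(2^q\log^2 n)$ rounds with high probability, whatever the degrees. This is polylogarithmic for $q=O(\log\log n)$, and $n^{o(1)}$ for $q=o(\log n)$.
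\item The exponential is necessary. Distributed algorithms need $2^{\Omega(q)}$ rounds. With $O(\log n)$ colors, random-order greedy coloring can simulate greedy MIS in any \emph{prescribed} order, and is therefore P-hard. This applies to every parallel algorithm, including those that only reproduce the distribution of the output.
\item The cost of relaxed scheduling is only linear in the number of colors. On the P-hard instances, a $k$-relaxed scheduler wastes $O(k^4\log n)$ attempts in expectation.
\end{itemize}

The first two results have a common explanation. The fact that a vertex reaches color $c$ is certified by fewer than $2^{c-1}$ other vertices. These can be moved slightly earlier without changing the coloring, and at a bounded cost in probability. As a result, the supply of vertices competing for color $c$ cannot grow abruptly on time scales finer than $2^{-c}$. Conversely, we build graphs in which every few colors make that growth more abrupt by a constant factor. With logarithmically many colors, such a graph acts as a clock of polynomial precision, and clocks can impose any order we like.

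The bases of the two exponentials do not match. Our reduction is randomized, and our scheduler model is a worst-case variant of the one in~\cite{ABKN}.

\paragraph{Related Work.}
Jones and Plassmann~\cite{JP} introduced parallel greedy coloring with random priorities and analyzed it on bounded-degree graphs. Hasenplaugh, Kaler, Schardl and Leiserson~\cite{HKSL} treated arbitrary graphs, with bounds that grow polynomially in the maximum degree $\Delta$. Alabandi, Powers and Burtscher~\cite{APB} speed up the algorithm in practice by not waiting for neighbors that cannot affect the outcome, as our Algorithm~1 also does. A $(\Delta+1)$-coloring can be found in $O(\log n)$ rounds by reduction to MIS~\cite{Luby,FN}, but this is a different coloring, and it may use many colors on graphs where the greedy algorithm uses two. Greedy coloring in a worst-case order is P-complete~\cite{GHR}. To our knowledge, neither a hardness result nor a polylogarithmic bound for a constant number of colors was known for the random order. Recent refinements of the theory of random greedy algorithms~\cite{DMM,DMMR,MS} concern MIS.

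Several of our ingredients have precedents. The exponential-size certificate for a color is standard in the study of Grundy numbers~\cite{Zaker}. Comparing two orders by moving a vertex earlier appears in the MIS analysis of Yoshida, Yamamoto and Ito~\cite{YYI}. Our division into time windows follows~\cite{BFS}. The clock amplifies around an unstable fixed point, as in Valiant's majority formulas~\cite{Valiant}. The scheduler analysis combines the charging scheme of~\cite{ABKN} with a telescoping sum in the style of the sampling lemma~\cite{GW}.

\section{Executing Greedy Coloring in Parallel}

\subsection{Modeling Priorities and Schedulers}

Let $G$ have $n$ vertices and $m$ edges. Each vertex $v$ draws an independent \emph{arrival time} $t_v$ from a fixed continuous distribution. Every such distribution gives a uniformly random order, so we may choose it as convenient. We ignore ties, which have probability zero.

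It helps to allow each vertex a \emph{list} $\Lambda(v)$ of positive integers. In order of arrival, $v$ receives the smallest color $\chi(v)\in\Lambda(v)$ not used by an earlier neighbor, with $\chi(v)=\infty$ if there is none. In ordinary greedy coloring every list contains all colors. If every list is $\{1\}$, we get greedy MIS.

A \emph{distributed algorithm with $R$ rounds} computes the color of each vertex from the graph, identifiers, arrival times and private random bits within distance $R$ of it. The class $\mathsf{BPNC}$ consists of the problems solvable with bounded error in polylogarithmic parallel time and polynomial work.

\begin{definition}
A scheduler that holds the unprocessed vertices is \emph{$k$-relaxed} if it satisfies the following.
\begin{enumerate}
\item \textbf{Rank Bound.} Each call returns one of the $k$ earliest unprocessed vertices.
\item \textbf{Fairness Bound.} Once a vertex is the earliest unprocessed one, it is returned within $k$ calls.
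\end{enumerate}
\end{definition}

The scheduler is otherwise arbitrary, and may know the graph and the order. Worst-case conditions of this kind are also used in~\cite{AKN}.

\subsection{Coloring One Class at a Time}

Color class $c$ is the greedy MIS of the vertices that have $c$ in their list and received no smaller color. Algorithm~1 computes it by the parallel MIS rounds of~\cite{BFS}.

\begin{quote}
\textbf{Algorithm 1.} For $c=1,2,\dots$, let $U$ be the set of uncolored vertices $v$ with $c\in\Lambda(v)$, and repeat the following \emph{round} until $U$ is empty.
\begin{enumerate}
\item Give color $c$ to every vertex of $U$ that has no earlier neighbor in $U$.
\item Remove these vertices and their neighbors from $U$.
\end{enumerate}
\end{quote}

On a CRCW PRAM, each color can be implemented with $O(n+m)$ work and $O(\log n)$ time per round~\cite{BFS}. In the distributed model, a round takes two communication steps.

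\subsection{Coloring via a Relaxed Scheduler}

Algorithm~2 is for ordinary greedy coloring. The \emph{tentative color} of an unprocessed vertex is the smallest color not used by its processed earlier neighbors.

\begin{quote}
\textbf{Algorithm 2.} Repeat until all vertices are processed.
\begin{enumerate}
\item Get a vertex $v$ from the scheduler.
\item Let $A(v)$ be the smallest set that contains $v$ and all unprocessed earlier neighbors of its members.
\item If two adjacent vertices of $A(v)$ have the same tentative color, the call \emph{fails} and $v$ is reinserted. Otherwise, process $v$ by giving it its tentative color.
\end{enumerate}
\end{quote}

The rank bound gives $|A(v)|\le k$. As in~\cite{ABKN}, the cost we measure is the number of scheduler calls.

\section{Analysis}

We prove three theorems. The first holds for arbitrary lists, and the other two concern ordinary greedy coloring.

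\begin{theorem}\label{thm:upper}
On every graph, with probability $1-n^{-a}$ for any fixed $a$, Algorithm~1 spends $O(2^c\log^2n)$ rounds on color $c$, simultaneously for all $c$. Hence it finds the first $q$ color classes in $O(2^q\log^2 n)$ rounds.
\end{theorem}

\begin{theorem}\label{thm:lower}
The following hold.
\begin{enumerate}
\item[(a)] There is a randomized NC reduction that maps a graph $H$ on the vertices $1,\dots,N$ to a graph $G$ on $n=N^{O(1)}$ vertices, with vertex sets $V_1,\dots,V_N$ and a color $\star$. With probability $1-O(1/N)$ over the reduction and the order, $V_i$ contains a vertex of color $\star$ exactly when $i$ is in the greedy MIS of $H$ in the order $1,\dots,N$. On every graph produced, greedy coloring uses $O(\log n)$ colors, both in expectation and with probability $1-O(1/N)$.
\item[(b)] Unless $\mathsf{P}\subseteq\mathsf{BPNC}$, no algorithm with polylogarithmic time and polynomial work samples the random-order greedy coloring of all these graphs within total variation distance $1/4$.
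\item[(c)] For all large $q$, a distributed algorithm that computes the greedy coloring with probability $2/3$ needs $2^{\Omega(q)}$ rounds, even on graphs with $2^{O(q)}$ vertices on which at most $q$ colors are used with probability $1-2^{-\Omega(q)}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:relaxed}
Let $\lambda$ be the expected color of the last vertex in the order. With any $k$-relaxed scheduler, Algorithm~2 computes the greedy coloring using at most $n+2k^4(\lambda-1)$ calls in expectation.
\end{theorem}

Note that $\lambda$ is at most the expected number of colors. Also $\lambda-1\le 2m/n$, since the last vertex is uniformly random.

We first describe the greedy coloring in a way that shows how little it depends on the arrival times.

\begin{lemma}\label{lem:char}
A map $\chi$ with $\chi(v)\in\Lambda(v)\cup\{\infty\}$ is the greedy coloring if and only if
\begin{enumerate}
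\item[(i)] no two adjacent vertices have the same finite color, and
\item[(ii)] for every $v$ and every $j\in\Lambda(v)$ with $j<\chi(v)$, some earlier neighbor of $v$ has color $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
The greedy coloring has both properties. Conversely, suppose that $\chi$ has them and agrees with the greedy coloring before $v$. By (ii), the colors of $\Lambda(v)$ below $\chi(v)$ are unavailable to $v$. By (i), the color $\chi(v)$ is available if it is finite. So the two colorings agree at $v$.
\end{proof}

For $j\in\Lambda(v)$ with $j<\chi(v)$, the \emph{$j$-witness} of $v$ is its earliest neighbor of color $j$.

Fix a color $c$. Call $w$ a \emph{candidate} if $c\in\Lambda(w)$ and $\chi(w)\ge c$. Its \emph{release time} $r_w<t_w$ is the latest arrival time of its $j$-witnesses with $j<c$, or $0$ if it has none. Its \emph{certificate} $T(w)$ is the smallest set that contains these witnesses and all witnesses of its own members. Every member of $T(w)$ has a color below $c$. By induction, a vertex of color $j$ and its iterated witnesses number at most $1+\sum_{i<j}2^{i-1}=2^{j-1}$. Hence $|T(w)|<2^{c-1}$.

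\begin{lemma}\label{lem:shift}
Let the arrival times be exponential with rate $1$, and let $\rho=(1+2^{-c})^{-2}$. On the time vectors for which $w$ is a candidate, let $\phi_w$ be the map that multiplies the times of all vertices of $T(w)$ by $\rho$.
\begin{enumerate}
\item[(a)] The map $\phi_w$ preserves the entire coloring, increases no release time, and multiplies $r_w$ by $\rho$.
\item[(b)] Every event $B$ in its domain satisfies $\Pr[\phi_w(B)]\ge \Pr[B]/e$.
\end{enumerate}
\end{lemma}
\begin{proof}
We check the conditions of Lemma~\ref{lem:char} for the old coloring under the new times. Condition (i) does not involve times. For (ii), a vertex of $T(w)$ is scaled together with its witnesses, and any other vertex stays in place while its witnesses can only move earlier. So the coloring is preserved. No time increases, and hence no release time does.

Each witness used in defining $T(w)$ is scaled by $\rho$, and the other neighbors of the same color are scaled by $\rho$ or not at all. It therefore remains the witness. Thus $r_w$ is multiplied by $\rho$, and $T(w)$ is the same before and after the map.

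Split $B$ according to the value of $T(w)$. The pieces have disjoint images. On each piece, $\phi_w$ is linear with determinant
\[
\rho^{|T(w)|}\ \ge\ (1+2^{-c})^{-2^c}\ \ge\ 1/e .
\]
The density $\exp(-\sum_v t_v)$ does not decrease under $\phi_w$, which proves (b).
\end{proof}

\subsection{Algorithm 1: The Upper Bound}

In this section the times are exponential with rate $1$. Fix $c$, put $\varepsilon=2^{-c}$, and for $t>0$ write $t^-=t/(1+\varepsilon)$ and $t^+=(1+\varepsilon)t$. A vertex is \emph{open at $t$} if no neighbor of color $c$ has arrived by time $t$.

\paragraph{Proof Outline.}
An open vertex cannot have had many released, open neighbors for long, since one of them would have arrived and taken color $c$. For MIS this is enough, because all vertices are released at time $0$. For later colors, we must also rule out a sudden release of many neighbors. Lemma~\ref{lem:shift} does this. Each window $(t,t^+]$ then has a sparse conflict graph, and takes $O(\log n)$ rounds.

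\begin{lemma}\label{lem:degree}
Fix a vertex $x$, a time $t>0$ and an integer $h\ge1$. Let $Y_s$ be the number of neighbors $w$ of $x$ that are candidates, are open at $t$, and have $r_w\le s$. Then
\[
\Pr[\,x\text{ is open at }t\text{ and }Y_{t^+}\ge 7h\,]\ \le\ (n+1)\,e^{-h\varepsilon t/2}.
\]
\end{lemma}
\begin{proof}
Let $E$ be the event in the statement, and let $F$ be the event that $x$ is open at $t$ and $Y_{t^-}\ge h$.

We first bound $\Pr[F]$. Call a vertex \emph{ready} at time $\tau$ if it has not arrived and would receive color $c$ if it arrived at $\tau$. This depends only on the arrivals before $\tau$. On $F$, a vertex counted by $Y_{t^-}$ has not arrived by time $t$, for otherwise it would have color $c$ and $x$ would not be open. So $x$ has at least $h$ ready neighbors throughout $(t^-,t]$. While this is the case, $x$ acquires a neighbor of color $c$ at rate at least $h$. Therefore
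\begin{equation}\label{eq:F}
\Pr[F]\ \le\ e^{-h(t-t^-)}\ \le\ e^{-h\varepsilon t/2}.
\end{equation}

Now let $E'=E\setminus F$. Let $B_w\subseteq E'$ be the event that $E'$ holds and $w$ is counted by $Y_{t^+}$ but not by $Y_{t^-}$. Every point of $E'$ has at least $6h$ such vertices $w$, so
\[
\sum_w\Pr[B_w]\ \ge\ 6h\Pr[E'].
\]
The map $\phi_w$ preserves the coloring and moves no vertex of color $c$. Thus the candidates, and the vertices open at $t$, stay the same. No release time increases, so $\phi_w(B_w)\subseteq E$. Since $\rho t^+=t^-$, the vertex $w$ is counted by $Y_{t^-}$ at every point of $\phi_w(B_w)$. A point of $E$ therefore lies in at most $Y_{t^-}$ of the sets $\phi_w(B_w)$. By Lemma~\ref{lem:shift}(b),
\[
\frac{6h}{e}\Pr[E']\ \le\ \sum_w\Pr[\phi_w(B_w)]\ \le\ \E[Y_{t^-}\mathbf 1_E]\ \le\ h\Pr[E']+n\Pr[F].
\]
As $6/e>2$, this gives $\Pr[E']\le n\Pr[F]$. The lemma follows from~\eqref{eq:F}.
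\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
A color takes at most $n$ rounds, so we may assume $2^c\le n$. Let $b$ be a large constant. With probability at least $1-2n^{1-b}$, all times lie in $(n^{-b},b\ln n]$. Cover this range by $O(2^c\log n)$ consecutive windows $(t,t^+]$ with $t\le b\ln n$.

Fix a window and set $h=\lceil 2b\ln n/(\varepsilon t)\rceil$, so that $h\varepsilon t\le 3b\ln n$. Let $W$ be the set of candidates $v$ that are open at $t$ and have $t_v>t$ and $r_v\le t^+$. By Lemma~\ref{lem:degree}, $G[W]$ has maximum degree below $7h$, except with probability $n(n+1)n^{-b}$.

Condition on the vertices with colors below $c$, together with their colors and times. Apply Lemma~\ref{lem:char} to the lists truncated below $c$. It shows that the conditioning constrains each remaining vertex separately, by requiring it to arrive after its witnesses for those colors. The candidates thus have independent times $r_v+\mathrm{Exp}(1)$. Condition further on the candidates that arrive by time $t$, and on their times. This determines $W$. The times of the vertices of $W$ are now independent, with law $\max(t,r_v)+\mathrm{Exp}(1)$, whose density is at most $1$.

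A given sequence of $\ell$ vertices of $W$ therefore arrives within the window in increasing order with probability at most $(\varepsilon t)^\ell/\ell!$. Take $\ell=\lceil 21e^2b\ln n\rceil$. If the degree bound holds, the probability that some $\ell$-vertex path of $G[W]$ arrives in this way is at most
\[
n\,\frac{(7h\varepsilon t)^\ell}{\ell!}\ \le\ n\Big(\frac{21e\,b\ln n}{\ell}\Big)^{\ell}\ \le\ ne^{-\ell}\ \le\ n^{1-b}.
\]
There are $O(n\log^2n)$ pairs of a color and a window. For $b$ large enough, with probability $1-n^{-a}$ all times are in range and no window has such a path.

In Algorithm~1, the set $U$ for color $c$ starts as the set of candidates. Suppose that all candidates with time at most $t$ have left $U$. Then so have all candidates that are not open at $t$. Hence every remaining vertex with time at most $t^+$ belongs to $W$. Each round removes those among them that have no earlier remaining neighbor, and so shortens their longest increasing path. After $\ell$ rounds the window is finished. The total is $O(2^c\log n)\cdot\ell=O(2^c\log^2n)$ rounds.
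\end{proof}

The proof never compares the neighborhoods used for two different colors. It therefore also applies when each color has its own conflict graph.

\subsection{Arbitrary Algorithms: The Lower Bound}

In this section the times are uniform on $[0,1]$. By adding isolated vertices to $H$, we may assume that $N$ is a large power of two.

\paragraph{Proof Outline.}
We build a \emph{clock}: a list-coloring instance with $O(\log N)$ colors, in which some marked vertex first exhausts its list at a predetermined time, up to relative error $1/(2N)$. Each vertex of $H$ gets a clock, and the clocks are set to fire in the order $1,\dots,N$. When a clock fires, it competes with its neighbors for the color $\star$. Finally, we remove the lists.

\paragraph{The Clock.}
Let
\[
\psi(y)=2\,(y-1+e^{-y}).
\]
On $[0,\infty)$ this function is convex, increasing and $2$-Lipschitz. It has $\psi(0)=0$, $\psi(1)=2/e<1$ and $\psi(1.6)>1.6$, so it has a fixed point $y^*\in(1,1.6)$. By convexity,
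\[
y^*-\psi(y)\ge\kappa\,(y^*-y)\ \text{ on }[1,y^*],\qquad \psi(y)\le (2/e)\,y\ \text{ on }[0,1],
\]
where $\kappa=(y^*-2/e)/(y^*-1)>1$. Hence there is an even $d=\Theta(\log N)$ such that $d$ applications of $\psi$ take $(1-\frac1{2N})y^*$ below $N^{-4}$. Set
\[
M=(32^{d+1}N^4)^4,\qquad M_j=M/4^{j-1}\quad(1\le j\le d+1),\qquad D=2^{d-1}M_{d+1}.
\]
All of these are powers of two of size $N^{O(1)}$.

A clock of size $\nu$, where $M\le\nu\le2M$, has $\nu$ vertices of each \emph{type} $s\in\{0,1\}^d$. For each \emph{level} $j=1,\dots,d$, each vertex picks a uniform \emph{bin} in $\{1,\dots,M_j\}$. Each vertex is also \emph{marked} with probability $N^2/D$. All these choices are independent.

Two types are \emph{$j$-partners} if they agree in position $j$ and in no other position. Each type has exactly one $j$-partner. Two vertices are adjacent if, for some $j$, their types are $j$-partners and their level-$j$ bins are equal. The list of a vertex of type $s$ is
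\[
(1,s_1)<(2,s_2)<\dots<(d,s_d).
\]
The clock \emph{fires} at the first arrival of a marked vertex that receives none of these colors.

The ends of an edge created at level $j$ share only their level-$j$ color. So the conflicts over the level-$j$ colors form disjoint complete bipartite graphs, one for each bin and each pair of $j$-partners. In each of these graphs, consider the vertices that took no color at a lower level. The side containing the earliest of them takes the color, and the other side \emph{passes} to level $j+1$.

\begin{lemma}\label{lem:clock}
Let $\theta=y^*M/(2\nu)$. With probability $1-O(N^{-2})$, a clock of size $\nu$ fires in the interval $\big((1-\frac1{2N})\theta,\ \theta\big]$.
\end{lemma}
\begin{proof}
Let $X_{j,s}(t)$ be the number of vertices of type $s$ that arrive by time $t$ and take no color at a level below $j$. Define
\[
y_1(t)=2\nu t/M,\qquad y_{j+1}(t)=\psi(y_j(t)),\qquad \delta_j=5^jM^{3/4}.
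\]
Then $\theta<1$, $y_j(\theta)=y^*$, and $y_j(t)\le y^*$ for $t\le\theta$. The choice of $M$ gives $2\delta_j/M_j\le N^{-4}$ for all $j\le d+1$.

\begin{claim}\label{cl:track}
With probability $1-O(N^{-4})$, all $j\le d+1$, all types $s$ and all $t\le\theta$ satisfy
\begin{equation}\label{eq:track}
\big|X_{j,s}(t)-\tfrac12M_j\,y_j(t)\big|\ \le\ \delta_j .
\end{equation}
\end{claim}

We prove the claim level by level. Condition on the times and on the bins below level $j$, and assume that~\eqref{eq:track} holds at level $j$. The level-$j$ bins are still independent and uniform. Fix $s$ and $t\le\theta$, and write $\beta=1/M_j$.

Let $u_1,\dots,u_K$ be the vertices counted by $X_{j,s}(t)$ or $X_{j,s'}(t)$, in order of arrival, where $s'$ is the $j$-partner of $s$. Put $\xi_i=1$ if $u_i$ has type $s$, and $\xi_i=-1$ otherwise. Applying~\eqref{eq:track} at all times up to $t$ gives
\[
|K\beta-y_j(t)|\le2\beta\delta_j,\qquad K\beta\le2,\qquad |\xi_1+\dots+\xi_i|\le2\delta_j\ \text{ for all }i.
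\]

The vertex $u_i$ passes exactly when the earliest of $u_1,\dots,u_i$ in its bin has the other type. This has probability
\[
P_i=\sum_{l<i}\beta(1-\beta)^{l-1}\,\frac{1-\xi_l\xi_i}{2}
   =f_i-\frac{\xi_i}{2}\sum_{l<i}\beta(1-\beta)^{l-1}\xi_l,
\qquad f_i=\frac{1-(1-\beta)^{i-1}}2 .
\]
The weights $\beta(1-\beta)^{l-1}$ decrease, so summation by parts gives $|P_i-f_i|\le\beta\delta_j$. The $f_i$ increase and lie in $[0,\frac12]$, so summation by parts also gives $|\sum_i\xi_if_i|\le2\delta_j$. Therefore the conditional mean $\E X_{j+1,s}(t)=\sum_{i:\,\xi_i=1}P_i$ is within $K\beta\delta_j+\delta_j\le3\delta_j$ of
\[
\frac12\sum_{i=1}^K f_i=\frac{M_j}4\Big(K\beta-1+(1-\beta)^K\Big).
\]
Since $|(1-\beta)^K-e^{-K\beta}|\le K\beta^2/2$, this quantity is within $\frac14$ of $\frac12M_{j+1}\psi(K\beta)$. Replacing $K\beta$ by $y_j(t)$ changes it by at most another $\delta_j/2$. Altogether,
\[
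\big|\E X_{j+1,s}(t)-\tfrac12M_{j+1}\,y_{j+1}(t)\big|\ \le\ 4\delta_j .
\]

For concentration we use the Efron--Stein inequality~\cite{Steele}. If $Z$ is a function of independent variables and $Z^{(i)}$ results from resampling the $i$th one, then $\operatorname{Var}Z\le\frac12\sum_i\E(Z-Z^{(i)})^2$. Resampling the bin of $u_i$ changes $X_{j+1,s}(t)$ by at most the number of vertices $u_l$ in its old and new bins. Each of these two numbers is distributed as $1+\mathrm{Bin}(K-1,\beta)$, which has a bounded second moment. So the variance is $O(K)=O(M)$. By Chebyshev's inequality, $X_{j+1,s}(t)$ is within $M^{3/4}$ of its mean, except with probability $O(M^{-1/2})$.

The function $\frac12M_{j+1}y_{j+1}(t)$ is continuous, nondecreasing and at most $M$ on $[0,\theta]$. Choose $O(M^{1/4})$ times, including $0$ and $\theta$, such that it grows by at most $M^{3/4}$ from each to the next. Apply the bound at these times. As $X_{j+1,s}$ is nondecreasing, the error at every $t\le\theta$ is at most $4\delta_j+2M^{3/4}\le\delta_{j+1}$, except with probability $O(M^{-1/4})$.

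The same argument handles level $1$, where $X_{1,s}(t)$ is binomial with mean $\frac12M_1y_1(t)$ and variance $O(M)$. The total failure probability over all levels and types is $O(d\,2^dM^{-1/4})=O(N^{-4})$. This proves the claim.

By the claim, the number of vertices that arrive by time $t\le\theta$ and pass all $d$ levels is within $DN^{-4}$ of $Dy_{d+1}(t)$. At time $\theta$ it is at least $D$. At time $(1-\frac1{2N})\theta$ it is at most $2DN^{-4}$, by the choice of $d$. The marks are independent of everything else. So the clock fails to fire by time $\theta$ with probability at most $e^{-N^2}$, and it fires too early with probability at most $2N^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume that $H$ is bipartite. To see this, replace each vertex $i$ by two consecutive copies $(i,0),(i,1)$, and each edge $ii'$ by the two edges joining $(i,\sigma)$ to $(i',1-\sigma)$. By induction, each copy of $i$ is in the new greedy MIS exactly when $i$ is in the old one.

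\paragraph{Imposing the Order.}
Let $V_i$ be a clock of size $\nu_i=(2N-i)M/N$, with target time $\theta_i=y^*M/(2\nu_i)$. Since
\[
\theta_i/\theta_{i+1}=1-\frac1{2N-i}\le1-\frac1{2N},
\]
Lemma~\ref{lem:clock} shows that the clocks fire in the order $1,\dots,N$ with probability $1-O(1/N)$.

Join $V_i$ completely to $V_{i'}$ whenever $ii'$ is an edge of $H$. The two sides of $H$ use disjoint copies of the $2d$ clock colors, so these edges do not disturb the clocks. Add a color $\star$, larger than all clock colors, to the list of each marked vertex.

Finally, add four \emph{reserve} colors, larger than $\star$. A vertex of type $s$ in $V_i$ gets one of them in its list, chosen according to the side of $i$ and the parity of the number of ones in $s$. Partner types differ in $d-1$ positions, which is odd. Hence adjacent vertices have different reserve colors, and every vertex is colored. There are $Q=4d+5$ colors in all, which we number $1,\dots,Q$ consistently with the lists.

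Suppose that the clocks fire in order. We show by induction on $i$ that if $i$ is in the greedy MIS of $H$, then the vertex that fires $V_i$ receives $\star$, and that otherwise no vertex of $V_i$ does. No vertex of a clock can receive $\star$ before that clock fires.

If $i$ has a neighbor $i'<i$ in the MIS, then $V_{i'}$ has a vertex of color $\star$ before $V_i$ fires. That vertex is adjacent to all of $V_i$, so no vertex of $V_i$ receives $\star$. If $i$ has no such neighbor, consider the moment when $V_i$ fires. The earlier neighboring clocks contain no $\star$, by induction. Neither does $V_i$, and the later clocks have not fired. So the firing vertex receives $\star$.

\paragraph{Removing the Lists.}
Let $n_0$ be the total number of clock vertices, and note that $n_0\ge NQ^2$. For each $i$ and each color $c\le Q$, add an independent set $Z_{i,c}$ of size $n_0^3$. Join it completely to a new complete $(c-1)$-partite graph whose parts have size $n_0^5$. Also join it to every vertex of $V_i$ whose list omits $c$. Call the resulting graph $G$, and color it by ordinary greedy coloring.

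Let $\mathcal A$ be the event that every $Z_{i,c}$ has a vertex earlier than all clock vertices, and that every part attached to $Z_{i,c}$ has a vertex earlier than all of $Z_{i,c}$. It fails with probability at most
\[
NQ\cdot\frac{n_0}{n_0^3}+NQ^2\cdot\frac{n_0^3}{n_0^5}\ \le\ \frac2{n_0}.
\]
Nonadjacent vertices with the same neighborhood always receive the same greedy color. On $\mathcal A$, the parts attached to $Z_{i,c}$ therefore receive the colors $1,\dots,c-1$, and $Z_{i,c}$ receives color $c$. So the added neighbors of each clock vertex block exactly the colors up to $Q$ that are outside its list. The clock vertices are then colored as in the list instance, and at most $Q$ colors are used.

Even if $\mathcal A$ fails, each added set and each part is monochromatic, so at most $3n_0$ colors are used. The expected number of colors is thus at most $Q+6$. We have $N\le n=N^{O(1)}$ and $Q=O(\log N)$. Adjacency in $G$ is decided by looking up $H$ and comparing indices, types, marks and bins, so the reduction is in randomized NC. This proves (a).

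\paragraph{Consequences.}
Deciding membership in the greedy MIS for a prescribed order is P-complete~\cite{Cook}. A sampler as in (b), run on $G$, would decide it with error at most $1/4+O(1/N)$. This proves (b).

For (c), take the largest $N$ with $Q\le q$, so that $N=2^{\Theta(q)}$. Let $H$ be the path $1,2,\dots,N$, and let $H'$ be the same path without its first edge. As $N$ is even, vertex $N$ is in the greedy MIS of $H'$ but not in that of $H$. Build $G$ and $G'$ from them with the same bipartition, bins and marks, and use the same arrival times. By averaging, some fixed choice of bins and marks makes the greedy colorings of $G$ and $G'$ differ on $V_N$ with probability $1-O(1/N)$.

The two graphs differ only in the edges between $V_1$ and $V_2$, and $V_2$ is at distance $N-2$ from $V_N$. An algorithm with fewer than $N-2$ rounds produces the same output on $V_N$ in both. It therefore errs on one of them with probability at least $1/2-O(1/N)$.
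\end{proof}

\subsection{Algorithm 2: Relaxed Scheduling}

\begin{proof}[Proof of Theorem~\ref{thm:relaxed}]
Suppose that all processed vertices have their greedy colors, and that the scheduler returns $v$. Go through $A(v)$ in order of arrival. Stop at the first vertex $b$ that has an earlier neighbor in $A(v)$ with the same tentative color, if there is one.

By induction, each vertex $u$ met before stopping has tentative color $\chi(u)$. Indeed, all smaller colors occur on its earlier neighbors. Its own tentative color occurs neither on a processed earlier neighbor nor on an earlier neighbor in $A(v)$, and it has no other earlier neighbors. Thus every successful call assigns the greedy color.

The earliest unprocessed vertex always succeeds. By fairness, a vertex that is among the $k$ earliest unprocessed ones is therefore processed within $k^2$ calls.

If the call fails, charge it to $b$. Since $b$ is then among the $k$ earliest unprocessed vertices, each vertex is charged at most $k^2$ times. Let $c$ be the tentative color of $b$. An earlier neighbor of $b$ has greedy color $c$, and all smaller colors also occur on earlier neighbors, so $\chi(b)>c$. The $c$-witness $u$ of $b$ is unprocessed, by the definition of the tentative color.

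At most $k$ vertices up to $b$ are unprocessed. Every processed vertex later than $u$ was returned while $u$ was among the $k$ earliest unprocessed vertices, so there are at most $k^2$ of them. Hence $u$ precedes $b$ by at most $w=k^2+k$ positions.

Let $v_1,\dots,v_n$ be the order. Let $\chi_j(x)$ be the smallest color not used by a neighbor of $x$ among $v_1,\dots,v_j$, with $\chi_j(x)=1$ for $j\le0$. Then $\chi(v_i)=\chi_{i-1}(v_i)$, and we have shown that $v_i$ can be charged only if
\[
\chi_{i-1-w}(v_i)<\chi_{i-1}(v_i).
\]
This event depends on the order alone, and not on the scheduler. Given the first $j$ vertices, each later $v_i$ is uniform among the rest. So $\mu_j=\E\,\chi_j(v_i)$ is the same for all $i>j$. The sequence $\mu_j$ is nondecreasing, with $\mu_j=1$ for $j\le0$ and $\mu_{n-1}=\lambda$. The expected number of charged vertices is at most
\[
\sum_{i=1}^n(\mu_{i-1}-\mu_{i-1-w})\ \le\ w(\lambda-1).
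\]
The expected number of failed calls is therefore at most $k^2w(\lambda-1)\le2k^4(\lambda-1)$.
\end{proof}

On the graphs of Theorem~\ref{thm:lower} we have $\lambda=O(\log n)$. Relaxed scheduling thus has negligible overhead, for $k$ up to a small power of $n$, on instances whose dependence length is polynomial in $n$.

\section{Future Work}

It remains to find the right base of the exponential. For one color, Theorem~\ref{thm:upper} is a logarithmic factor above the bound of~\cite{FN}, and it is natural to ask whether $O(2^q\log n)$ rounds suffice. A deterministic reduction in Theorem~\ref{thm:lower} would also be of interest.

Our upper bound uses the fact that options conflict only within one color, and that all vertices rank the colors in the same order. In a more general greedy algorithm, each task has a few ranked options with arbitrary pairwise conflicts. Certificates can then be arbitrarily deep, and we leave the dependence length of such algorithms open. Finally, clocks may exist in other greedy algorithms that are able to count, such as those with large capacity constraints.

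\end{document}
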